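\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Complete Extremal Black Branes in All Nine Bianchi Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homogeneous ground states of holographic matter are described in $4+1$ dimensions by Bianchi attractors.
Such geometries are known for several of the nine Bianchi classes, but few have been connected to $AdS_5$ by
solutions of the field equations. We show that Einstein gravity with two Abelian gauge fields has an attractor
for every three-dimensional real Lie algebra, including Types IV, VII$_h$ and VIII with no enhancement of the
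spatial symmetry. Non-negative squared masses suffice for every class except Type VIII, where we prove that
they do not. That class arises with a negative squared mass or with a Chern--Simons coupling. For every
algebra we then prove that, at small masses, the attractor is the near-horizon limit of a complete extremal
brane which is asymptotically locally $AdS_5$. The boundary of a brane with Bianchi symmetry can be
conformally flat precisely for Types I, V, VII and IX, and flat precisely for Types I and VII$_0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Matter at zero temperature can be ordered in many ways, and a first guide to the possibilities is symmetry.
In gauge/gravity duality, ground states at finite density are extremal black branes. One would therefore like
to know which symmetries the horizon of such a brane can have.

Iizuka, Kachru, Kundu, Narayan, Sircar and Trivedi \cite{IK} observed that homogeneous horizons in $4+1$
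dimensions are organised by the nine Bianchi classes. Using gravity coupled to one or two massive Abelian gauge
fields, they found scale invariant near-horizon solutions, called Bianchi attractors, of Types I, II, III, V,
VI, VII$_0$ and IX. For Type VII$_0$ they integrated numerically out to $AdS_5$. This left three questions. Do
the remaining classes occur? Are the other attractors the horizons of complete branes? And can the dual field
theory live in flat space?

We answer all three for the same system, eq.(\ref{action}) below.
\begin{enumerate}
\item \emph{Attractors.} Every algebra of Types I--VII, for every value of the parameter $h$, has an attractor
with $m_1^2>0$ and $m_2^2\ge0$. Type VIII has an attractor with $m_2^2<0$, and one with massless fields and a
Chern--Simons term. Without that term no number of fields with $m^2\geq 0$ can support it. In our solutions of
Types IV--VIII the continuous spatial symmetry is exactly the Bianchi group.
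\item \emph{Complete branes.} For every Bianchi algebra our attractors include a family along which
$m_I^2/\Lambda\to0$. Far enough along it, each attractor is the near-horizon limit of an exact static, charged,
zero temperature solution which is asymptotically locally $AdS_5$.
\item \emph{The boundary.} A brane with Bianchi symmetry and a conformally flat boundary exists if and only if
the type is I, V, VII or IX. One with a flat boundary exists if and only if the type is I or VII$_0$. The last
restriction survives if the symmetry is imposed only near the horizon, provided the interpolation is uniform
in space.
\end{enumerate}
No numerical work is involved. The masses are chosen separately for each algebra, and in the last two results
they are small in $AdS$ units, as in the interpolation of \cite{IK}.

The paper is organised as follows. In \S\ref{s:bianchi} we put the nine classes in a common form. In
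\S\ref{s:setup} we reduce the field equations to a dynamical system and give a closed form example of Type IV.
The other types are treated in \S\ref{s:other}. The complete branes are constructed in \S\ref{s:brane}, and
their boundary metric is studied in \S\ref{s:boundary}. Open questions are listed in \S\ref{s:disc}. Two
appendices contain the calculations.

We end the introduction with a comparison to earlier work. The closest is that of Kachru, Kundu, Saha, Samanta
and Trivedi \cite{KK}. They wrote down interpolating metrics for Types II, III, VI and IX which obey energy
conditions, but did not obtain them as solutions of a matter theory, and their method did not succeed for
Type V. Complete extremal solutions are known for horizons of constant curvature (Reissner--Nordstr\"om, or RN),
for $H^2\times\mathbb R$ \cite{KS}, and numerically for Type VII$_0$ \cite{IK,DG,DH}. Dilatations which act
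non-diagonally were considered in \cite{IK2}, where Types IV and VII$_h$ appear with orbits that include the
radial direction. Scaling branes of Types II and VI, which are not asymptotically locally $AdS$, are given in
\cite{CW,Amano}. Their relation to Ricci solitons is explained by \cite{HPW}, and Thompson \cite{Th} proved the
existence of interpolating Riemannian Einstein metrics for unimodular solitons. Horizons of Type VIII have been
found numerically at non-zero temperature \cite{AS}, and with rotation \cite{FKM}. We know of no earlier static
attractor whose spatial symmetry is exactly of Type IV, VII$_{h\neq0}$ or VIII. The idea of building the brane
by deforming extremal RN is taken from \cite{IK}. The orthonormal frame variables are borrowed from
cosmology \cite{WE}.

\section{The Bianchi Classes in a Common Form}\label{s:bianchi}

Let $G$ be a simply connected three-dimensional Lie group. Its invariant one-forms can be chosen to obey
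\be\label{struct}
d\omega^i=M^i{}_j\,\omega^3\wedge\omega^j\quad(i,j=1,2),\qquad d\omega^3=n\,\omega^1\wedge\omega^2,\qquad n\tr M=0 .
\ee
Types I--VII have $n=0$, and the type depends only on $M$ up to conjugation and scale:
\begin{center}
\begin{tabular}{ll}
I & $M=0$\\
II & $M\ne0$ nilpotent (equivalently $M=0$, $n\neq0$)\\
III, V, VI$_h$ & $M=\mathrm{diag}(1,h)$ with $h=0$, $h=1$, or any other $|h|\le1$\\
IV & $(\tr M)^2=4\det M\neq0$, with $M$ not a multiple of the identity\\
VII$_h$ & $(\tr M)^2=h^2\det M$, with $\det M>0$ and $0\le h<2$.
\end{tabular}
\end{center}
The parameter $h$ is that of \cite{IK}. For Types VIII and IX we take
\be\label{milnor}
M=\mat{0}{-n_1}{n_2}{0},\qquad n=n_3 ,
\ee
with all $n_i\ne0$. Equal signs give Type IX and mixed signs give Type VIII.

We write $S_M$ and $\hat M$ for the symmetric and traceless parts of a matrix, omit unit matrices, and set
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. If the $\omega$'s are orthonormal, the Ricci
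tensor consists of a $2\times2$ block $\mathcal R$ and a $33$ component $R_3$ (Appendix \ref{a:eom}):
\be\label{ricci}
\mathcal R=-(\tr M)S_M-\half[M^T,M]-nJ\hat M-\half n^2,\qquad R_3=-\tr S_M^2+\half n^2 .
\ee

\section{The Set-Up and A First Example}\label{s:setup}

The action is that of \cite{IK},
\be\label{action}
S=\int d^5x\sqrt{-g}\Big\{R+\Lambda-\tfrac14\sum_{I=1,2}\big(F_I^2+m_I^2A_I^2\big)\Big\},
\ee
with $\Lambda>0$. We abbreviate $\mu_I=m_I^2/2$. Our ansatz is
\be\label{ansatz}
ds^2=dr^2-N^2dt^2+(e^1)^2+(e^2)^2+(e^3)^2,\qquad A_1=\phi N\,dt,\qquad A_2=a_1e^1+a_2e^2 ,
\ee
where $e^i=P^i{}_j\omega^j$ and $e^3=\ell\,\omega^3$. The functions $N,\ell,\phi,a_i$ and the $2\times2$
matrix $P$ depend only on $r$. Put
\be\label{frame}
N'=HN,\qquad \ell'=k\ell,\qquad P'=BP,\qquad B=K+\Omega,\qquad \theta=H+k+\tr K .
\ee
Here $K$ is symmetric, and $\Omega$ is a constant antisymmetric matrix which fixes how the frame rotates.

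From now on $M(r)$ and $n(r)$ denote the structure constants in the frame $e^1,e^2,e^3$. The field strengths
are $F_1=E\,dr\wedge Ndt$ and $F_2=f_i\,dr\wedge e^i+b_i\,e^3\wedge e^i$, with $b=M^Ta$. As shown in Appendix
\ref{a:eom}, the gauge field equations and the Einstein equations tangent to surfaces of constant $r$ become
\be\label{ode}
\begin{aligned}
M'&=[B,M]-kM, & n'&=(k-\tr K)\,n,\\
\phi'&=E-H\phi, & E'&=\mu_1\phi-(\theta-H)E,\\
a'&=f-B^Ta, & f'&=\mu_2a-(\theta-B)f-(\tr M-M)b,\\
H'&=\lambda-\theta H+\half(E^2+\mu_1\phi^2),\quad & k'&=\lambda-\theta k+R_3-\half|b|^2,
\end{aligned}
\ee
\be\label{odeK}
K'=\lambda-\theta K-[K,\Omega]+\mathcal R-\half\big(ff^T+bb^T+\mu_2aa^T\big),
\ee
where $\lambda=\frac13\Lambda+\frac16(|f|^2+|b|^2-E^2)$. This is an autonomous polynomial system for
$X=(M,n,\phi,E,a,f,H,k,K)$.

The $rr$ and $r3$ Einstein equations remain. Write them as $C_0=0$ and $C_1=0$. Both $C_0$ and $C_1$ are
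polynomials in $X$, and the Bianchi identity gives
\be\label{constr}
C_1'=-(\theta+k)C_1,\qquad C_0'=-2\theta C_0-2(\tr M)C_1 .
\ee
Suppose $X$ tends, as $r\to-\infty$, to a limit with $\theta>0$ and $\theta+k>0$. A non-zero $C_1$ would be
unbounded there, so $C_1=0$, and then $C_0=0$ for the same reason. All our solutions are of this kind, so the
constraints hold automatically.

An attractor is a static solution which is invariant under a shift of $r$ combined with a rescaling of $t$ and
an automorphism of $G$. Fixed points of eqs.(\ref{ode}), (\ref{odeK}) are attractors. They have
$N=e^{\beta r}$, $\ell=e^{kr}$ and $P=e^{rD}$, where $D=K+\Omega$ is constant and
\be\label{deriv}
[D,M]=kM,\qquad (k-\tr D)\,n=0 .
\ee
We do not require $D$ to be diagonal. With $\theta=\beta+k+\tr D$, $f=D^Ta$ and $E=\beta\phi$, the equations
to be solved are
\begin{align}
(\theta-D)D^Ta+(\tr M-M)M^Ta&=\mu_2a,\label{fa}\\
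\theta S_D+\half[D^T,D]-\mathcal R+\half\big(ff^T+bb^T+\mu_2aa^T\big)&=\lambda,\label{fb}\\
\theta k-R_3+\half|b|^2&=\lambda.\label{fc}
\end{align}
We may treat $\lambda$ as an unknown in them, because the remaining equations just determine
\be\label{rest}
\mu_1=\beta(\theta-\beta),\qquad \phi^2=2-\frac{2\lambda}{\beta\theta},\qquad
\Lambda=3\lambda+\half\big(\beta^2\phi^2-|f|^2-|b|^2\big).
\ee

Call a family of solutions of eqs.(\ref{deriv})--(\ref{fc}) \emph{slow} if $\beta\to\infty$ along it while
$M$, $n$, $a$, $\mu_2$, $\beta k$ and $\beta D$ stay bounded. Then $\lambda$ and $\mu_1$ are bounded,
$\phi^2\to2$ and $\Lambda=\beta^2+O(1)$. So for large $\beta$ the solution is real, $\Lambda>0$, and
$m_I^2/\Lambda=O(\beta^{-2})$. We take $\phi\geq 0$. Our first task is to find a slow family for every algebra.

\subsection{An Example Based on Type IV}\label{s:IV}

Let $\frac13\le y<\sqrt2-1$, and put $z=5+2y$ and $\epsilon=\sqrt{1-2y-y^2}$. Take $n=k=0$ and
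\be\label{IV}
M=\frac1{\sqrt z}\mat{1}{2+y}{-2-y}{5+2y},\qquad D=\frac{\epsilon}{\sqrt z}\mat{2}{-1}{1}{0},\qquad
a=\frac{2}{\sqrt y}\begin{pmatrix}1\\0\end{pmatrix},\qquad \beta=\frac{2y\sqrt z}{\epsilon}.
\ee
Appendix \ref{a:family} shows that this solves eqs.(\ref{deriv})--(\ref{rest}), with $\lambda=6+2y+2/y$ and
\be\label{IVb}
m_1^2=m_2^2=8y,\qquad \phi^2=2-\frac{\epsilon^2}{y^2},\qquad \Lambda=\beta^2+12+2y+\frac2y .
\ee
The matrix $M$ has the double eigenvalue $(3+y)/\sqrt z$ and is not diagonalisable, so the algebra is of
Type IV. With $d\vec x=(dx^1,dx^2)^T$ the metric is
\be
ds^2=dr^2-e^{2\beta r}dt^2+(dx^3)^2+\big|e^{rD+x^3M}d\vec x\,\big|^2 .
\ee
The dilatation $D$ is also a Jordan block, which is why a diagonal ansatz misses this solution. Its eigenvalue
is positive, so the $x^1,x^2$ directions shrink towards the horizon.

At $y=\frac13$ the field $A_1$ vanishes. A single gauge field with $m^2/\Lambda=4/45$ therefore already gives
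Type IV. At the other end, $y\to\sqrt2-1$, the family is slow.

\section{Solutions of the Remaining Bianchi Types}\label{s:other}

Throughout this section $a=(\sqrt{2U},0)^T$ with $U\ge0$.

\subsection{Types I, II, III, V and VI}

The Lifshitz and Type II solutions of \cite{IK} have $M=0$, $a=0$ and $D=1/\theta$, with
\be
\text{I:}\quad n=0,\ k=1/\theta,\ \lambda=1;\qquad\qquad \text{II:}\quad n=1,\ k=2/\theta,\ \lambda=\tfrac32 .
\ee
They have $\mu_1>0$, allow any $\mu_2$, and are slow as $\theta\to\infty$.

For Types III, V and VI take $n=k=0$, $M=\mathrm{diag}(1,h)$ and $D=\mathrm{diag}(d_1,d_2)$. Eq.(\ref{fc})
gives $\lambda=1+U+h^2$, and eq.(\ref{fa}) gives $\mu_2=\theta d_1-d_1^2+h$. Eq.(\ref{fb}) then reads
\be
(1+U)(\theta d_1+1+h)=\lambda,\qquad \theta d_2+h(1+h)=\lambda .
\ee
The solution is
\be\label{diag}
d_2=\frac{1+U-h}{\theta},\qquad d_1=-\frac{h\,d_2}{1+U},\qquad
\mu_1=\frac\beta\theta\,\frac{(1+U-h)^2}{1+U},\qquad \mu_2=\frac\beta\theta\,\frac{h^2}{1+U}.
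\ee
At $U=0$ these are the solutions of \cite{IK}. For fixed $U>0$ and $\theta\to\infty$ we obtain a slow family
with $\mu_1>0$ and $\mu_2\ge0$ for every $|h|\le1$. When $h>0$ one direction grows towards the horizon,
although the spatial volume element still goes to zero.

\subsection{Type VII}\label{s:VII}

Here $n=k=0$, and we need non-diagonal matrices. Given $y$ and positive numbers $s,U,\epsilon$, define
\be\label{wdef}
\begin{gathered}
w=\frac{1+s^2+2U}{2s}\,y,\qquad \chi=\frac{1-s^2+2U}{2s}\,y,\qquad Y=\mat{y}{1}{-s}{w},\\
\tau=\frac{1-s^2+2U}{U}\Big[1+\frac{(1-s)(1-s+2U)}{4s^2}\,y^2\Big].
\end{gathered}
\ee
With $u=\tau/\epsilon-2\epsilon$ and $v=(1+s)y$, set
\be\label{DM}
\beta=\sqrt{u^2+v^2},\qquad D=\frac{u\epsilon-vY}{\beta},\qquad M=\frac{v\epsilon+uY}{\beta}.
\ee
Appendix \ref{a:family} shows that eqs.(\ref{deriv})--(\ref{fb}) hold, with
\be\label{mulam}
\mu_2=\tau+\chi y-y^2-1-\epsilon^2,\qquad \lambda=\tau+\chi w+\half(1-s^2)+U .
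\ee
Only eq.(\ref{fc}) is left. It reads $\mathcal G=0$, where $\mathcal G=\lambda-\tr S_M^2-\half|M^Ta|^2$.
Where $\tau>0$, the matrix $M$ extends smoothly to $\epsilon=0$ and equals $Y$ there. Using $\chi=w-sy$ we get
\be\label{G0}
\mathcal G\big|_{\epsilon=0}=\tau-s(s-1)-\half(3+s^2+4U)\,y^2 .
\ee

For Type VII$_0$ take $y=0$ and $\epsilon$ small enough that $u>0$. Then $M=Y$, and $\mathcal G=0$ is solved by
\be\label{VII0}
U=\frac{s-1}{2-s},\qquad \tau=s(s-1),\qquad \mu_1=2\tau-4\epsilon^2,\qquad \mu_2=s^2-s-1-\epsilon^2,\qquad 1<s<2 .
\ee
This is the two-field solution of \cite{IK}. For $s=\frac53$ and $\epsilon\to0$ it is slow, and both squared
masses are positive.

For $h\ne0$ we keep $s=\frac53$ and take $U>2$. Eq.(\ref{G0}) becomes
$\frac89(1-2/U)-\Gamma y^2$, where
\be
\Gamma=\half(3+s^2+4U)+\frac{(s-1)(1-s^2+2U)(1-s+2U)}{4s^2U}>0 .
\ee
It has a simple positive root $y(U)$, and $\tau>0$ there by eq.(\ref{G0}). The type is fixed by
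\be
\frac{(\tr M)^2}{\det M}\Big|_{\epsilon=0}=\frac{(y+w)^2}{yw+s}.
\ee
As $U\to2$ we have $y\to0$, and this ratio tends to zero. As $U\to\infty$, $y^2$ is of order $1/U$ and $w/y$ is
of order $U$, so the ratio diverges.

Given $0<h<2$, choose a compact interval of $U$ at whose two ends the ratio lies on opposite sides of $h^2$.
By the implicit function theorem $\mathcal G=0$ has a root $y(U,\epsilon)$, continuous on this interval, for all
small $\epsilon$. By the intermediate value theorem some $U$ in the interval then gives exactly
$(\tr M)^2=h^2\det M$. As $\epsilon\to0$ we have $\beta\to\infty$ with $\beta D$ bounded, so this is a slow
family of Type VII$_h$.

Both squared masses are positive for small $\epsilon$. Indeed $\mu_1=2u\epsilon-v\tr Y$, and at $\epsilon=0$
eq.(\ref{G0}) gives
\begin{align}
\mu_1&=2s(s-1)+y^2\Big[\frac{(s-1)^3}{2s}+\Big(3-\frac1s\Big)U\Big]\ge\frac{20}9,\\
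\mu_2&=s^2-s-1+y^2\Big[\frac{1+s^2+4U}{2}+\frac{1-s^2+2U}{2s}\Big]\ge\frac19 .
\end{align}

\subsection{Types VIII and IX}\label{s:VIII}

Take eq.(\ref{milnor}) with $n_1=1$, and $D=0$, $k=0$. The geometry is $AdS_2\times G$, and $\mu_1=0$. The Ricci
eigenvalues are $R_1=\half[n_1^2-(n_2-n_3)^2]$ and its cyclic permutations. Eqs.(\ref{fa})--(\ref{fc}) become
\be\label{simple}
\mu_2=-1,\qquad \lambda+R_1=\mu_2U,\qquad \lambda+R_2=\lambda+R_3=U .
\ee
We therefore need $R_2=R_3>R_1$. The group $SL(2,\mathbb R)$ has metrics of Ricci signature $(-,0,0)$
\cite{Mi}, and they do the job:
\begin{align}
\text{VIII:}\quad&(n_2,n_3)=(1+\sigma,-\sigma), & U&=\lambda=\sigma(1+\sigma), & \sigma&>0;\label{VIII}\\
\text{IX:}\quad&(n_2,n_3)=(\sigma,\sigma), & U&=\half(\sigma-1),\quad\lambda=-\half\sigma, & \sigma&>1 .
\end{align}
The second line is the squashed sphere of \cite{IK}. In both cases $\beta$ is free, and $\beta\to\infty$ gives
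a slow family.

The negative $m_2^2$ can be traded for a Chern--Simons term of the kind used in \cite{DH}. Set $m_1=m_2=0$ and
add $\frac\alpha2\int A_1\wedge F_2\wedge F_2$ to the action. The stress tensor is unchanged, and
\be
d*F_1=\pm\tfrac\alpha2F_2\wedge F_2,\qquad d*F_2=\pm\alpha F_1\wedge F_2,
\ee
with signs fixed by the orientation. In eq.(\ref{ode}) this only adds $\pm\alpha f^TJb$ to $E'$ and
$\pm\alpha EJb$ to $f'$. Here $f=0$ and $Jb=a$, so the gauge field equations hold if $|\alpha|=1/E$ and
$\alpha$ has the appropriate sign. The Einstein equations are the last two in eq.(\ref{simple}) with $\mu_2=0$.
They are solved by the same $n_i$, with $U=R_2-R_1$ and $\lambda=-R_1$. We count this family as slow too, and
note that $\alpha\to0$ along it.

\subsection{An Obstruction for Type VIII}

One of these two ingredients is needed. Consider eq.(\ref{action}) with any number of gauge fields, all with
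$m_I^2\ge0$. Take any attractor of Type VIII or IX, not necessarily of the form eq.(\ref{ansatz}):
\be
ds^2=dr^2-e^{2\beta r}dt^2+\gamma_r,\qquad A_I=\phi_Ie^{\beta r}dt+\psi_I\,dr+a_I(r).
\ee
Here $\gamma_r$ and $a_I(r)$ are invariant tensors on $G$, carried along by a one-parameter group of
automorphisms.

The algebra is simple, so all its derivations are inner. Hence there is an invariant vector field $V$ with
$\partial_r\gamma=\mathcal L_V\gamma$ and $\partial_ra_I=\mathcal L_Va_I$. Since $a_I(V)$ is constant on $G$,
the extrinsic curvature and the radial field strengths are
\be
K_{ij}=\nabla_{(i}V_{j)},\qquad F_{I\,rj}=V^iF_{I\,ij},
\ee
where the indices now run over all of $G$. The group is unimodular, so every invariant vector field has zero
divergence. The radial gauge field equation therefore gives $\mu_I\psi_I=0$, and the $ri$ Einstein equation
becomes $\nabla^jK_{ij}=\half\sum_IF_{I\,rj}F_{I\,i}{}^j$. Contracting with $V^i$ and dropping a divergence,
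\be
-K_{ij}K^{ij}=\half\sum_IF_{I\,rj}F_{I\,r}{}^j .
\ee
Both sides must vanish.

The spatial gauge field equation is now $\nabla^jF_{I\,ji}=\mu_Ia_{I\,i}$. Contracting it with $a_I$ gives
$\half F_{I\,ij}F_I^{ij}+\mu_I|a_I|^2=0$. So $a_I$ is closed, and on a simple algebra this means $a_I=0$. The
spatial Einstein equations then say that $\gamma$ is Einstein, hence of constant curvature. For Type IX this
leaves only the round sphere. For Type VIII it is impossible, because the Ricci signature of an invariant metric
is $(+,-,-)$ or $(-,0,0)$ \cite{Mi}. In particular $AdS_2\times H^3$, proposed in \cite{IK} as an example of
Type VIII, is not one.

\subsection{The Symmetry Is Not Enhanced}

A solution can belong to several classes at once. For instance $AdS_2\times H^3$ is of Type V and of every
Type VII$_{h\ne0}$. This does not happen for the solutions of Types IV--VIII above with $U>0$.

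An additional continuous symmetry of a spatial slice would give a one-parameter group of rotations about a
point. It would have to preserve $a$ and $\nabla a$. (In the Chern--Simons case $a$ is proportional to the
magnetic field, so this is still true.) The curl of $a$ lies along $JM^Ta$, which is parallel to $a$ only if
$M_{11}=0$. In Types IV, V, VI and VII$_{h\neq0}$ we have $M_{11}>0$, so there is no such rotation. In Types
VII$_0$ and VIII the symmetric part of $\nabla a$ is proportional to $(n_2-n_3)e^2e^3\ne0$, which is not
invariant under rotations about $e^1$.

\section{Extremal Branes Interpolating From Each Type to $AdS_5$}\label{s:brane}

\subsection{The Statement And The Idea}

\textbf{Theorem.} \emph{In any slow family, every attractor with $\beta$ large enough is the $r\to-\infty$ limit
of a solution of the form eq.(\ref{ansatz}), with the same group $G$, which is smooth for all real $r$. In units
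where $\Lambda=12$,}
\be\label{aads}
ds^2=dr^2+e^{2r}\big(-dt^2+\gamma_\infty+o(1)\big)\qquad\text{as } r\to+\infty,
\ee
\emph{after a rescaling of $t$, where $\gamma_\infty$ is an invariant metric on $G$.}

\medskip
With \S\ref{s:IV} and \S\ref{s:other}, this gives complete branes for every Bianchi algebra.

The structure constants are among the variables of eq.(\ref{ode}), so all nine classes share one phase space.
In that space every slow family approaches the horizon of the planar RN brane. The RN brane leaves its horizon
along the only growing direction and ends at a sink, and both properties survive small perturbations.

We use the strong unstable manifold theorem \cite{HPS} in the following form. Let $X_*$ be a zero of a smooth
vector field, and let $c>0$ differ from the real part of every eigenvalue of the linearisation. Then the orbits
with $X-X_*=O(e^{cr})$ as $r\to-\infty$ form, near $X_*$, a manifold tangent to the generalised eigenspaces with
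real part above $c$. This manifold varies continuously when the vector field and its zero are varied. Zero
eigenvalues are allowed.

\subsection{The Limit}

If the theorem failed, it would fail on a sequence with $\beta\to\infty$ and $a\to a_0$. So it is enough to
treat such a sequence. Change the unit of length for each member so that $\Lambda=12$. This multiplies inverse
lengths by $\sqrt{12/\Lambda}\simeq\sqrt{12}/\beta$. The parameters $\mu_1,\mu_2,\Omega,\alpha$ of the dynamical
system then tend to zero, and the fixed points $X_*$ tend to
\be
X_0:\qquad H=\beta_0\equiv\sqrt{12},\quad \phi=\sqrt2,\quad E=\sqrt2\beta_0,\quad a=a_0,
\ee
with all other variables zero. This is $AdS_2\times\mathbb R^3$, with a pure gauge $A_2$.

Linearise about $X_0$ with the parameters set to zero. The variables $\kappa=k+\tr K$ and $\delta E$ obey
\be
\kappa'=-\beta_0\kappa-E\,\delta E,\qquad \delta E'=-E\kappa ,
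\ee
with eigenvalues $\beta_0$ and $-2\beta_0$. The rest of the system is triangular. The variables $M,n,a$ have
eigenvalue $0$. The variables $f$, $\phi$ and the traceless part of $\mathrm{diag}(K,k)$ have eigenvalue
$-\beta_0$, and $H$ has eigenvalue $-2\beta_0$. So exactly one eigenvalue has real part above $c=\beta_0/2$, and
the strong unstable manifold of $X_0$ is a curve.

\subsection{The RN Brane}

At zero parameters we have the exact solution
\be
ds^2=-N^2dt^2+\frac{d\rho^2}{N^2}+\rho^2\sum_{i=1}^3(dx^i)^2,\qquad N^2=\frac{(\rho^2-1)^2(\rho^2+2)}{\rho^4},
\ee
with $A_1=\sqrt6\,(1-\rho^{-2})\,dt$ and $a=a_0/\rho$. Near the horizon $\rho-1\propto e^{\beta_0r}$, so this
orbit is one branch of the strong unstable curve of $X_0$. As $\rho\to\infty$ it tends to the $AdS_5$ point
\be
X_\infty:\qquad H=k=1,\quad K=1,
\ee
with all other variables zero.

The linearisation at $X_\infty$ has eigenvalue $-1$ for $M,n,\phi,a$, and $-3$ for $E,f$. For
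$\mathrm{diag}(H,K,k)$ it has $-8$ on the trace and $-4$ on the traceless part. Thus $X_\infty$ is a sink, and
there is a quadratic Lyapunov function which decays exponentially in an open ellipsoid $\mathcal U$ around it.
The point $X_\infty$ is a fixed point for all values of $\mu_I,\Omega,\alpha$. So the same function and the same
ellipsoid work whenever these parameters are small.

\subsection{The Interpolation}\label{s:interp}

The RN orbit takes a finite interval of $r$ to pass from the local strong unstable curve of $X_0$ into
$\mathcal U$. That curve varies continuously, and so do solutions on a finite interval. Hence, late in the
sequence, one branch of the strong unstable curve of $X_*$ also enters $\mathcal U$. It gives an orbit $X(r)$,
defined for all $r$, which converges exponentially to $X_\infty$ and has $X-X_*=O(e^{cr})$ as $r\to-\infty$.

We must still check that this orbit defines a spacetime with the right group, since a Lie algebra can degenerate
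in a limit. Mark attractor values with a star and write $P=e^{rD}Q$. Eq.(\ref{frame}) gives
\be
Q'=e^{-rD}(K-S_D)e^{rD}\,Q .
\ee
We have $\|e^{\pm rD}\|\le e^{\|S_D\||r|}$, and late in the sequence $\|S_D\|,|k_*|\ll c$. The coefficient of $Q$
therefore decays exponentially as $r\to-\infty$, and there is a solution with $Q\to1$. In the same way we can
choose $\ell e^{-k_*r}\to1$ and $Ne^{-\beta r}\to1$.

By eq.(\ref{ode}) the combinations $\ell P^{-1}MP$ and $n\det P/\ell$ are independent of $r$. Evaluating them as
$r\to-\infty$ with the help of eq.(\ref{deriv}), we find that they equal $M_*$ and $n_*$. So if the $\omega$'s are
the invariant forms of the attractor, the frame in eq.(\ref{ansatz}) has structure constants $M(r),n(r)$ at
every $r$. The constraints hold by eq.(\ref{constr}). We have obtained a solution of all the field equations, on
the same group, which tends to the attractor.

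As $r\to+\infty$, the quantities $H-1$, $k-1$ and $K-1$ decay exponentially. Hence $e^{-r}N$, $e^{-r}\ell$ and
$e^{-r}e^{-r\Omega}P$ have finite invertible limits. This is eq.(\ref{aads}), and the theorem is proved.

The orbit is bounded, so all curvature invariants are bounded. The temperature vanishes because $N'\to0$ at the
horizon. The gauge fields are dual to operators of dimension $2+\sqrt{1+\mu_I}$, which is close to $3$, so their
sources are relevant deformations.

\section{When Can the Boundary Be Flat?}\label{s:boundary}

\subsection{Necessary Conditions}

The metric $-dt^2+\gamma_\infty$ is conformally flat exactly when $\gamma_\infty$ has constant curvature.
Invariant metrics of constant curvature exist only for Types I and VII$_0$ (flat), V and VII$_{h\ne0}$
(hyperbolic), and IX (spherical) \cite{Mi}. This restricts the branes which are invariant under $G$ everywhere.

One might hope to reach a flat boundary by letting the symmetry emerge only in the infrared. So consider any
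static metric $dr^2-N^2dt^2+\gamma_r$, with no spatial symmetry. Call it a \emph{uniform} interpolation between
$G$ and flat space if there are radii $r_1<r_2$ with three properties:
\begin{itemize}
\item $\gamma_{r_1}$ lies between two constant multiples of an invariant metric on $G$;
\item $\gamma_{r_2}$ lies between two constant multiples of a Euclidean metric on $\mathbb R^3$;
\item the extrinsic curvature of the slices is bounded for $r_1\le r\le r_2$.
\end{itemize}
If the bound is $C$, integration gives
$e^{-2C(r_2-r_1)}\gamma_{r_1}\le\gamma_{r_2}\le e^{2C(r_2-r_1)}\gamma_{r_1}$. So the volume of a ball of large
radius $L$ in $G$ must grow like $L^3$.

The growth rates are known \cite{GJ}. Growth is exponential unless every element of the algebra has purely
imaginary adjoint eigenvalues, and this excludes Types III, IV, V, VI, VII$_{h\neq0}$ and VIII. The volume grows
like $L^4$ for Type II and is bounded for Type IX. Hence \emph{a uniform interpolation to flat space is possible
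only for Types I and VII$_0$}, whatever the matter content. This is consistent with \cite{KK}, where the flat
limit is taken at fixed spatial coordinates.

\subsection{The Conditions Are Sufficient}

For the branes of Types I and V there is nothing to prove, since every invariant metric on these groups has
constant curvature. For Type IX the spherical extremal RN black hole is an example. For Type VII$_h$ we want
$A_2\neq0$, so that the symmetry really is reduced, and $\gamma_\infty$ has to be tuned. We do this for every
$0\le h<2$, setting $n=0$ throughout.

\subsubsection*{Attractors of small amplitude}

For $h=0$, use eq.(\ref{VII0}) with $s\to1$ at a fixed large value of $\theta=\tau/\epsilon$.

For $h\ne0$, put $s=1+jU$ in eq.(\ref{wdef}). Everything is then smooth at $U=0$. At $U=\epsilon=0$ we have
\be
\tau=2-2j,\qquad \mathcal G=2-2j-2y^2,\qquad \frac{(\tr M)^2}{\det M}=\frac{4y^2}{1+y^2}.
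\ee
The conditions $\mathcal G=0$ and $(\tr M)^2=h^2\det M$ have a non-degenerate solution for $(j,y)$, with $y>0$
and $\tau=2y^2$. It extends to all small $U$ and $\epsilon$. Fix a small $\epsilon>0$.

In both cases we have attractors $X_U$ of Type VII$_h$, continuous in $U\ge0$. We again use units with
$\Lambda=12$. Call the limit at $U=0$ the point $\bar X$. It has $a=0$ and $M=p+qJ$ with $q\neq0$, so
eqs.(\ref{fb}) and (\ref{fc}) give $S_D=0$ and $\mu_1=0$. Eq.(\ref{fa}) is linear in $a$, so in the limit it still
holds for $a=(1,0)^T$, and by rotational symmetry for every $a$.

\subsubsection*{The perturbations}

The point $\bar X$ is close to $X_0$ with $a_0=0$. So one eigenvalue is near $\beta_0$, six are near zero, and the
rest have negative real part. Rotations of $e^1,e^2$ fix $\bar X$, and they split the six into pairs of spin 0,
1 and 2.

The spin 0 pair vanishes, because there are fixed points with $a=f=0$, $K=0$ and $k=0$ for all nearby $p$ and
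$q$. The spin 1 pair vanishes by eq.(\ref{fa}). For spin 2, let $Z$ be the traceless part of $S_M$. In a frame
with the rotation $\Omega$ removed,
\be
Z'=q[\hat K,J],\qquad \hat K'=-\beta\hat K-2pZ-q[Z,J].
\ee
The map $[\,\cdot\,,J]$ has eigenvalues $\pm2i$ on such matrices, so the exponents obey
\be
\nu^2+\beta\nu=4q^2\mp4ipq .
\ee
For each sign one root has positive real part, since
$\mathrm{Re}\sqrt{\beta^2/4+4q^2\mp4ipq}>\beta/2$. Its eigenvector has $Z\ne0$. Restoring $\Omega$ changes only
the imaginary parts.

The unstable manifold $W$ of $\bar X$ is therefore three-dimensional. It lies in the invariant subspace $a=f=0$,
and has local coordinates $(\xi,Z)$, where $\xi$ is the component along the fastest direction. The rotationally
invariant curve $Z=0$ is the strong unstable curve. By \S\ref{s:interp} one of its branches, say $\xi>0$, runs to
$X_\infty$. Choose a disc $\mathcal D=\{\xi=\xi_0,\ |Z|\le\delta\}$ in $W$, small enough that all its points run
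to $X_\infty$.

Now apply the strong unstable manifold theorem with $0<c<\mathrm{Re}\,\nu$. For small $U$, the disc deforms
continuously into a disc $\mathcal D_U$ of orbits that run from $X_U$ to $X_\infty$. Since $S_D\to0$ as $U\to0$,
the argument of \S\ref{s:interp} shows that each of them is a complete brane of Type VII$_h$.

\subsubsection*{Removing the boundary shear}

Let $T=\hat M/\sqrt{\det\hat M}$, which obeys $T'=[B,T]$. Start the orbits on the disc at $r=0$ and define
\be
\Phi(r)=e^{-r\Omega}S_T\,e^{r\Omega}.
\ee
This is a point in the plane of symmetric traceless matrices. Since $\hat K$ decays exponentially and uniformly,
$\Phi(\infty)$ exists and is continuous in $U$ and in the starting point. If $\Phi(\infty)=0$, the structure
matrix of $\gamma_\infty$ has the form $p+qJ$. By eq.(\ref{ricci}), $\gamma_\infty$ then has constant curvature,
and it is flat when $h=0$.

First take $U=0$, and let $\zeta=\half\tr TT^T=1+\tr\Phi^2$. Then $\zeta'=\tr(K[T,T^T])$. Differentiating again,
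and using eq.(\ref{odeK}) with $a=f=0$ and $\tr(S_M[T,T^T])=0$, we get
\be
\zeta''+\theta\zeta'=2\big|[K,T]\big|^2+\half\det\hat M\,\big|[T,T^T]\big|^2\ \ge0,
\ee
where $|A|^2=\tr AA^T$. So $N\ell\det P\,\zeta'$ is non-decreasing. It vanishes as $r\to-\infty$, and hence
$|\Phi|$ never decreases.

On the edge of $\mathcal D$, the map $\Phi(0)$ winds once around the origin. It stays away from the origin for
all $r\geq0$, so $\Phi(\infty)$ also winds once. The same is then true on the edge of $\mathcal D_U$ for small
$U>0$. Therefore $\Phi(\infty)$ vanishes somewhere in $\mathcal D_U$, which gives the required brane.

For $h=0$ this proves the existence of helical extremal branes with a flat boundary, for which \cite{IK} gave
numerical evidence. For $h\neq0$ the boundary is $\mathbb R\times H^3$. In this construction we do not control the
signs of the squared masses. For $h=0$, $m_2^2$ is negative, as in \cite{IK}, but it lies above the
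Breitenlohner--Freedman bound.

\section{Discussion}\label{s:disc}

Every Bianchi algebra is the symmetry of a complete extremal brane, and two Abelian gauge fields are enough to
show it. Most of these branes describe a field theory on a curved space, and by \S\ref{s:boundary} that cannot be
avoided in a uniform way. Several questions remain open.

\medskip\noindent$\bullet$
Our proof does not say how small the masses must be. The attractors exist well beyond the slow limit, as
eq.(\ref{IV}) shows, and one would like to know over what range they connect to $AdS_5$.

\medskip\noindent$\bullet$
We have not studied stability under time dependent or inhomogeneous perturbations.

\medskip\noindent$\bullet$
Curvature invariants are bounded, but we do not claim that the metrics extend smoothly through the horizon. When
the spatial directions scale, one expects the large tidal forces noted in \cite{IK}. Solutions at small
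temperature would help in assessing them.

\medskip\noindent$\bullet$
The masses depend on the class. It would be interesting to find a single theory, preferably one derived from
string theory, in which all nine classes coexist.

\appendix

\section{The Equations of Motion}\label{a:eom}

The field equations of eq.(\ref{action}) are $\nabla_\nu F_I^{\nu\mu}=\mu_IA_I^\mu$ and
\be\label{einstein}
R_{\mu\nu}=\half\sum_I\big(F_{I\mu\rho}F_{I\nu}{}^\rho+\mu_IA_{I\mu}A_{I\nu}\big)-\lambda g_{\mu\nu},
\qquad\lambda=\frac\Lambda3+\frac1{12}\sum_IF_I^2 .
\ee
The ansatz is invariant under reversing the signs of $(t,A_1)$, and under reversing those of
$(\omega^1,\omega^2,A_2)$. So the only non-trivial Einstein equations are $tt$, $rr$, $r3$, $33$ and the block
$ij$ with $i,j=1,2$. The only non-trivial gauge field equations are the $t$ component for $A_1$ and the $i$
components for $A_2$.

Let $M_\omega,n_\omega$ be the constants in eq.(\ref{struct}). In the frame $e^1,e^2,e^3$ they become
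$M=PM_\omega P^{-1}/\ell$ and $n=\ell n_\omega/\det P$. Differentiating gives the first line of eq.(\ref{ode}).
The equations for $\phi'$ and $a'$ are the definitions of $E$ and $f$.

For a metric $dr^2+\Sigma_r$, with $\mathcal K=\half\Sigma^{-1}\Sigma'$, the tangential Ricci tensor is
\be\label{gauss}
R^a{}_b=R^a{}_b[\Sigma]-(\mathcal K')^a{}_b-(\tr\mathcal K)\mathcal K^a{}_b .
\ee
In the $ij$ block $\mathcal K=P^{-1}KP$, so $\mathcal K'=P^{-1}(K'+[K,\Omega])P$. The sum in eq.(\ref{einstein})
has mixed components $-\half(E^2+\mu_1\phi^2)$ along $t$, $\half|b|^2$ along $e^3$, and
$\half(ff^T+bb^T+\mu_2aa^T)$ in the block. This gives the equations for $H'$, $k'$ and $K'$.

For $n=0$ the spatial metric is $(dx^3)^2+|e^{x^3M}d\vec x|^2$. Applying eq.(\ref{gauss}) with $x^3$ in place of
$r$ gives $\mathcal R=-(\tr M)S_M-[S_M,M]$, and the normal component is $R_3=-\tr S_M^2$. For $n\ne0$, $M$ is
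traceless and can be rotated to the form eq.(\ref{milnor}). Eq.(\ref{ricci}) is then Milnor's formula \cite{Mi},
quoted in \S\ref{s:VIII}.

The equation for $A_1$ is $(\ell\det P\,E)'=\mu_1\ell\det P\,\phi$. For $A_2$, the radial part of the divergence is
\be
\frac{P}{N\ell\det P}\big(N\ell\det P\;P^{-1}f\big)'=f'+(\theta-B)f .
\ee
For $n=0$ the same calculation along $x^3$ gives the spatial part, $(\tr M-M)b$. This does not depend on $n$,
because the curl maps the span of $e^1,e^2$ to itself and involves only $M$ there.

Finally, suppose these equations hold, and let $\mathcal E_{\mu\nu}$ be the difference of the two sides of
eq.(\ref{einstein}). Its only components are $\mathcal E_{rr}=C_0$ and $\mathcal E_{r3}=C_1$. The identity
$\nabla^\mu\mathcal E_{\mu\nu}=\half\partial_\nu\mathcal E^\mu{}_\mu$ reads
\be
C_0'+\theta C_0+(\tr M)C_1=\half C_0',\qquad C_1'+(\theta+k)C_1=0,
\ee
which is eq.(\ref{constr}).

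\section{The Non-Diagonal Attractors}\label{a:family}

Set $n=k=0$. Eqs.(\ref{fa}) and (\ref{fb}) treat $(D,\theta)$ and $(M,\tr M)$ in the same way, and the terms
containing them are quadratic. These equations are therefore unchanged if we rotate the pairs $(D,M)$ and
$(\theta,\tr M)$ by a common angle.

Eq.(\ref{DM}) is such a rotation of the commuting pair $(\epsilon,Y)$. Because $\tau/\epsilon=u+2\epsilon$ and
$\chi=\tr Y-v$, the same rotation takes $(\tau/\epsilon,\chi)$ to $(\beta+\tr D,\tr M)$, as it must. So it is
enough to solve
\begin{align}
(\tau-\epsilon^2)a+(\chi-Y)Y^Ta&=\mu_2a,\\
\tau+\chi S_Y+\half[Y^T,Y]+\half Y^Taa^TY+\half(\epsilon^2+\mu_2)aa^T&=\lambda .
\end{align}
With $a=(\sqrt{2U},0)^T$, the first equation gives $\chi=w-sy$ and the value of $\mu_2$ in eq.(\ref{mulam}). The
$12$, $11$ and $22$ components of the second are then
\begin{align}
(1-s)\chi+(1+s)(y-w)+2Uy&=0,\\
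(1+U)(\tau+\chi y)-U+\half(s^2-1)&=\lambda,\\
\tau+\chi w+U-\half(s^2-1)&=\lambda .
\end{align}
The first of these fixes $w$. The difference of the other two is
$U\tau=1-s^2+2U+\chi\,(w-(1+U)y)$, which fixes $\tau$. The results are eqs.(\ref{wdef}) and (\ref{mulam}).

For $s=1$ the remaining equation can be solved in closed form. Here $w=(1+U)y$, $\chi=Uy$ and $\tau=2$. Take
$y>0$, choose $\epsilon^2=1-wy$, and put $z=1+Uwy=\epsilon^2+w^2$. Then $(u,v)=(2y/\epsilon)(w,\epsilon)$, so
\be
\beta=\frac{2y\sqrt z}\epsilon,\qquad M=\frac1{\sqrt z}\mat1w{-w}z,\qquad
D=\frac\epsilon{\sqrt z}\mat{Uy}{-1}10,\qquad\lambda=1+U+z .
\ee
Eq.(\ref{fc}) reads $z\lambda=1+z^2+U(1+w^2)$, and it holds because $(1+U)z=1+U+Uw^2$. Eqs.(\ref{rest}) and
(\ref{mulam}) give
\be
\mu_1=\mu_2=2Uy^2,\qquad\phi^2=2-\epsilon^2/y^2,\qquad\Lambda=\beta^2+3+U+z+U^2y^2 .
\ee
The discriminant of $M$ is $w^2(U^2y^2-4)/z$. So the type is VII for $Uy<2$, IV for $Uy=2$, and VI for $Uy>2$.
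Setting $U=2/y$ gives eqs.(\ref{IV}) and (\ref{IVb}).

\end{document}
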